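\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Prob}{\mathcal P}
\newcommand{\Area}{\mathcal H^{d-1}}
\newcommand{\Dbl}{\mathcal D}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inr}{inr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The Erd\H{o}s--Herzog--Piranian lemniscate problems\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be the Newtonian potential of $n$ equal point charges of total
mass one in $\R^d$, $d\ge3$. The set $\{u>1\}$ is the counterpart of a
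polynomial lemniscate. We solve the counterparts of four problems of
Erd\H{o}s, Herzog, and Piranian, up to constants depending only on $d$.
On any compact set of capacity at least one, the charges can be placed
so that $\{u>1\}$ has volume $O((\log\log n)^{1-d})$. This bound is
uniform in the set, and a fixed pair of spheres shows that it is
optimal. For charges in the unit ball, the least volume has order
$(\log n)^{1-d}$ and the least inradius has order $n^{-1/(d-1)}$.
For unrestricted charges, the largest area of the surface $\{u=1\}$
has order $n^{1/(d-1)}$, which is $\sqrt n$ in three dimensions.
The proofs rest on harmonic continuation along a family of thin tubes
and on a bound for the doubling index of a potential with a positive atom.
\end{abstract}

\section{Introduction and statement of the results}

Fix $d\ge3$. Let $m$ be Lebesgue measure on $\R^d$ and let $\Area$ be
surface measure. For a list $X=(x_1,\dots,x_n)$ of points, with
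repetitions allowed, put
\[
 u_X(x)=\frac1n\sum_{j=1}^n|x-x_j|^{2-d},\qquad
 \Lambda_X=\{u_X>1\},\qquad \Sigma_X=\{u_X=1\}.
\]
For a nonempty compact set $K$, define
\[
 \vartheta_n(K)=\inf_{X\in K^n}m(\Lambda_X),\qquad
 \vartheta(K)=\inf_{n\ge1}\vartheta_n(K).
\]
Newtonian capacity is normalized so that a ball of radius $r$ has
capacity $r^{d-2}$. The positive constants $c,C$, and those implicit
in $\asymp$, depend only on $d$.

In the plane, with the kernel $1-\log|z|$, the set $\Lambda_X$ is the
lemniscate $\{|p|<1\}$ of the monic polynomial with zeros $X$.
Problems 2, 3, 4, and 12 of Erd\H{o}s, Herzog, and Piranian \cite{EHP}
concern its size. They are now listed as Erd\H{o}s Problems 116, 1039,
1040, and 114.

Problem 4 asks whether the area can be made arbitrarily small when the
zeros are confined to a set of capacity at least one. This was proved
for smooth sets by Krishnapur, Lundberg, and Ramachandran \cite{KLR},
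for capacity greater than one by Ghosh and Ramachandran \cite{GR}, and
for all compact sets of capacity one by Tzachristas \cite{Tz}, whose
argument gives no rate. Problems 2 and 3 ask for the least area and
inradius when the zeros lie in the unit disk. The least area has order
$1/\log n$ \cite{KLR,Pen}. The least inradius has order $1/n$; see Geng
and Qiu \cite{GQ} for the history and the asymptotic constant.
Problem 12 asks for the greatest length of $\{|p|=1\}$. Its order is
$n$ (see \cite{Bor}). Tao \cite{Tao} proved that $z^n-1$ is extremal
for large $n$, and Zhang \cite{Zh} has announced a proof of the full
conjecture.

The planar arguments use holomorphic functions and the degree of $p$.
We determine the orders of magnitude in all four problems for every
$d\ge3$, where these tools are missing. For the capacity problem we
obtain an optimal rate that is uniform over all compact sets.

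\begin{theorem}\label{thm:cap}
A nonempty compact set $K\subset\R^d$ has $\vartheta(K)=0$ if and only
if $\capa(K)\ge1$. More precisely, let $0<\varepsilon\le1/16$.
If $\capa(K)\ge1-\varepsilon$ and $n\ge1/\varepsilon$, then
\begin{equation}\label{eq:main}
 \vartheta_n(K)\le C\bigl(\log\log(1/\varepsilon)\bigr)^{1-d}.
\end{equation}
The estimate is optimal in each of its two parameters.
\begin{enumerate}
\item[(a)] There is a union $K_0$ of two spheres with $\capa(K_0)=1$
and $\vartheta_n(K_0)\ge c(\log\log n)^{1-d}$ for all $n\ge16$.
\item[(b)] A closed ball $K$ of capacity $1-\varepsilon$ has
$\vartheta(K)\ge c(\log\log(1/\varepsilon))^{1-d}$.
\end{enumerate}
\end{theorem}

Write $\inr$ for the radius of a largest inscribed ball.

\begin{theorem}\label{thm:ball}
Let $n\ge2$, and let $X$ range over the lists of $n$ points in the
closed unit ball. Then
\[
 \inf_X m(\Lambda_X)\asymp(\log n)^{1-d},\qquad
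 \inf_X\inr(\Lambda_X)\asymp n^{-1/(d-1)}.
\]
The same holds for lists on the unit sphere.
\end{theorem}

\begin{theorem}\label{thm:area}
For $n\ge1$,
\[
 \sup_{X\in(\R^d)^n}\Area(\Sigma_X)\asymp n^{1/(d-1)}.
\]
\end{theorem}

Counting intersections with lines gives the right order in the plane,
but it does not give Theorem~\ref{thm:area}. Clearing denominators and
radicals in $u_X=1$ produces an equation whose degree is of order $n$
for even $d$ and exponential in $n$ for odd $d$. The exponent
$1/(d-1)$ comes from the positivity of the charges.

We know of no earlier treatment of these four problems for $d\ge3$.
Related work includes that of Korevaar and Meyers \cite{KM}, who
connected small fields of equal charges with spherical designs, and
that of Goel \cite{Goel}, who used Newtonian superlevel sets to
maximize the volume of distance-product lemniscates.

Three arguments carry the proofs. The first, in
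Section~\ref{sec:tube}, produces a measure on $K$ whose potential is
below one outside a thin tube. We take from \cite{KLR,Tz} the plan of
finding such a measure and then discretizing, and from \cite{Tz} the
idea of setting the Hahn--Banach theorem against continuation along a
corridor. Here we continue along a whole family of tubes, glue the
results, and contradict Harnack's inequality. This makes the constants
independent of $K$. The second argument, in Section~\ref{sec:atom},
localizes the positivity proof of the lower bound for spherical designs
\cite{DGS} and turns it into a bound on doubling indices. The third,
in Section~\ref{sec:osc}, constructs charges whose potential oscillates
at the finest possible scale throughout the ball.

The quantitative lower bounds for volume use a recent theorem of Wang
\cite{Wang}, just as the planar lower bounds of \cite{KLR} use the
theorem of Nazarov, Polterovich, and Sodin \cite{NPS}. No other
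assertion depends on that preprint.

\section{Potential theory and estimates for harmonic functions}

Put $k(x)=|x|^{2-d}$ and $U_\rho=k*\rho$. Let $\Prob(K)$ be the set of
probability measures on $K$, and let $\rho_X=n^{-1}\sum_j\delta_{x_j}$.
Balls $B(x,r)$ are open, $B_r=B(0,r)$, and $\sigma$ is the uniform
probability measure on $\Sph=\partial B_1$. The integral of $k$ over a
set of given volume is largest for a centered ball. Hence every
probability measure $\rho$ satisfies
\begin{equation}\label{eq:weak}
 \int_EU_\rho\,dm\le Cm(E)^{2/d},\qquad
 m\{U_\rho>t\}\le Ct^{-d/(d-2)}.
\end{equation}
In particular, $m(\Lambda_X)\le C$.

We use three classical facts \cite{Lan}. If $\capa(K)>0$, the
equilibrium measure $\mu\in\Prob(K)$ satisfies $U_\mu\le1/\capa(K)$
everywhere, with equality on $K$ outside a set that is null for both
$m$ and $\mu$. If a multiple of $U_\mu$ is at most $U_\nu$ on $K$,
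where $\nu\ge0$, then the same inequality holds everywhere (the
domination principle). The minimum of a potential and a positive
constant is the potential of a positive measure.

\subsection*{Harmonic functions}

For $N\ge2$, let $\Dbl(N)$ be the class of harmonic functions $h$ in
$B_1$ such that
\[
 0<\sup_{B_1}|h|\le e^N\sup_{B_{1/2}}|h|.
\]
We quote four results.
\begin{enumerate}
\item[(H1)] There is $\theta=\theta(d)\in(0,1)$ with the following
property. If $h$ is harmonic in $B(x,2r)$ with $|h|\le1$, and
$|h|\le\epsilon$ on a subset of $B(x,r)$ of volume at least
$2^{-d}m(B_r)$, then $|h|\le C\epsilon^\theta$ on $B(x,r)$.
This is due to Nadirashvili; see \cite{LM}.
\item[(H2)] If $h\in\Dbl(N)$, then
$\Area(\{h=0\}\cap B_{1/2})\le CN$ \cite{DF,Lin}.
\item[(H3)] If $h$ is harmonic in $B(x,r)$ and $h(x)=0$, then
$\Area(\{h=0\})\ge cr^{d-1}$ \cite[Theorem~1.2]{Log}.
\item[(H4)] If $h\in\Dbl(N)$ and $h(0)=0$, then
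$m\{h>0\}\ge c(\log N)^{1-d}$ \cite[Section~1.2]{Wang}.
\end{enumerate}
The next lemma records a standard estimate and a consequence of (H4).

\begin{lemma}\label{lem:positive}
\textup{(a)} If $h\in\Dbl(N)$ and $h(0)=0$, then $\{h>0\}$ contains a
ball of radius $c/N$.

\textup{(b)} Let $h$ be harmonic in $B_1$ with $|h|\le1$. If
$h(x)\ge1/M$ for some $|x|\le3/4$ and $M\ge16$, then
$m\{h>0\}\ge c(\log\log M)^{1-d}$.
\end{lemma}

\begin{proof}
(a) Normalize $\sup|h|=1$ and put $M(r)=\max_{|x|\le r}h$. Harnack's
inequality for $M(3/4)-h$ gives $M(3/4)\ge ce^{-N}$. Divide
$[3/4,7/8]$ into $\lceil N\rceil$ intervals of equal length $t$. One of
them, $[r,r+t]$, has $M(r+t)\le CM(r)$. Take $|x|=r$ with $h(x)=M(r)$.
The gradient estimate for the nonnegative function $M(r+t)-h$ gives
$|\nabla h|\le Ch(x)/t$ on $B(x,t/2)$. So $h>0$ on $B(x,ct)$.

(b) There is nothing to prove if $h>0$ on $B(x,1/32)$. Otherwise $h$
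has a zero $x'$ in that ball. Apply (H4) to $B(x',1/8)$ with $N=\log M$.
\end{proof}

\subsection*{Spherical harmonics}

Put $\lambda=(d-2)/2$. Let $Z_\ell$ be the reproducing kernel of the
spherical harmonics of degree $\ell$ in $L^2(\sigma)$, extended to be
homogeneous of degree $\ell$ in each variable. Then
$|Z_\ell(y,z)|\le C(\ell+1)^{d-2}|y|^\ell|z|^\ell$, and
\begin{equation}\label{eq:G}
 G(y,z):=(1-2y\cdot z+|y|^2|z|^2)^{-\lambda}
 =\sum_{\ell\ge0}\frac{\lambda}{\ell+\lambda}Z_\ell(y,z)
 \qquad(|y||z|<1).
\end{equation}
For $|y|,|z|\le1$ we have $G(y,z)\le k(y-z)$, with equality if $|z|=1$.

For $h$ harmonic in $B_1$, let $h_\ell$ be its homogeneous part of
degree $\ell$, and put $\|h_\ell\|=\max_{\Sph}|h_\ell|$. Integrating
$h(\cdot/4)$ against $Z_\ell$ gives
\begin{equation}\label{eq:coeff}
 \sum_{\ell=0}^N(\ell+1)\|h_\ell\|\le e^{CN}\sup_{B_{1/4}}|h|
 \qquad(N\ge1).
\end{equation}
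We also need the localization estimate \cite[Section~2.6]{DX}. There is
an integer $p=p(d)$ such that, for smooth $\phi$ supported in $[1/4,4]$,
integers $M\ge1$, and $\xi,\zeta\in\Sph$,
\begin{equation}\label{eq:local}
 \Bigl|\sum_\ell\phi(\ell/M)Z_\ell(\xi,\zeta)\Bigr|
 \le C\|\phi\|_{C^p}\,M^{d-1}(1+M|\xi-\zeta|)^{-d}.
\end{equation}

\section{Potentials below one outside a thin tube}\label{sec:tube}

In this section $K$ is compact, $\capa(K)=1$, $\mu$ is its equilibrium
measure, and $0<\eta\le1/16$.

\begin{lemma}\label{lem:dual}
Let $T$ be a bounded open set. Either some $\rho\in\Prob(K)$ has
$U_\rho\le1-\eta$ almost everywhere outside $T$, or some probability
measure $\nu$ with compact support outside $T$ has $U_\nu>1-\eta$ on $K$.
\end{lemma}

\begin{proof}
Consider the probability measures $\nu$ with bounded densities and
compact supports outside $T$. Their potentials form a convex subset of
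$C(K)$. If the second alternative fails, this set misses the open
convex set $\{f\in C(K):f>1-\eta\}$. The Hahn--Banach theorem then gives
a nonzero signed measure $\rho$ on $K$ with
\[
 \int U_\nu\,d\rho\le\inf_{f>1-\eta}\int f\,d\rho
\]
for all such $\nu$. The infimum is finite, so $\rho\ge0$. After
normalizing its mass to one, we have $\int U_\rho\,d\nu\le1-\eta$ for
all such $\nu$. This is the first alternative.
\end{proof}

In the second alternative, $U_\nu$ is almost determined wherever
$U_\mu$ is well below one.

\begin{lemma}\label{lem:pin}
Let $\nu$ be a probability measure with $U_\nu\ge1-\eta$ on $K$.
Let $A$ be a measurable subset of a unit ball such that
$A\cap K=\emptyset$ and $U_\mu\le1/2$ on $A$. Then
\[
 \int_A|U_\nu-U_\mu|\,dm\le C\eta.
\]
\end{lemma}

\begin{proof}
By domination, $w=U_\nu-(1-\eta)U_\mu$ is nonnegative everywhere.
Let $\tau=c\,m|_A$, with $c$ so small that $U_\tau\le1/4$. Write
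\[
 \min\{U_\mu+U_\tau,1\}=U_\beta,\qquad\beta\ge0.
\]
On the open set $\{x\notin K:U_\mu(x)<3/4\}$, which contains $A$, we
have $U_\beta=U_\mu+U_\tau$. Taking Laplacians there shows that
$\beta\ge\tau$. Also $U_\beta\le1$, with equality $\mu$-almost
everywhere. Therefore
\[
 \int w\,d\tau\le\int w\,d\beta
 =\int U_\beta\,d\nu-(1-\eta)\int U_\beta\,d\mu\le\eta.
\]
The lemma follows because $|U_\nu-U_\mu|\le w+\eta$.
\end{proof}

\begin{proposition}\label{prop:tube}
There is $\rho\in\Prob(K)$ with
\[
 m\{U_\rho>1-\eta\}\le C\bigl(\log\log(1/\eta)\bigr)^{1-d}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:weak}, we may assume that $\eta$ is smaller than a
constant depending on $d$. Let $C_0\ge1$ be a Harnack constant, so that
a nonnegative harmonic function in a ball varies by a factor of at most
$C_0$ on the concentric ball of half the radius. Put $a=1/(2C_0^2)$.
By \eqref{eq:weak}, there is $R=R(d)\ge1$ such that
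$m\{U_\mu>a\}\le m(B_R)/2$. With $\theta$ from (H1), set
\[
 \delta=\frac{12R\log(1/\theta)}{\log\log(1/\eta)}<1 .
\]

\emph{Step 1: a common base for the tubes.}
Fix $x_*\in K$. By Fubini's theorem, the average of
$m(B(x,\delta)\cap\{U_\mu>a\})$ over $x\in B(x_*,R)$ is at most
$m(B_\delta)/2$. After a translation we may therefore assume that
$x_*\in B_R$ and that
\[
 A=(B_\delta\cap\{U_\mu\le a\})\setminus K
\]
has volume at least $m(B_\delta)/2$. Deleting $K$ costs no volume,
since $U_\mu=1$ almost everywhere on $K$.

For $z\in B_{4R}$, let $T_z=\{x:\dist(x,[0,z])<4\delta\}$. Its volume is
at most $C\delta^{d-1}$. We are done if the first alternative of
Lemma~\ref{lem:dual} holds for some $T_z$. Suppose that it holds for
none. Let $h_z$ be the potential supplied by the second alternative.
It is harmonic in $T_z$, and $0\le h_z\le\delta^{2-d}$ within distance
$3\delta$ of $[0,z]$. By Lemma~\ref{lem:pin},
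\begin{equation}\label{eq:pinned}
 h_z(x_*)>1-\eta,\qquad
 \frac1{m(A)}\int_A|h_z-U_\mu|\,dm\le C\eta\delta^{-d}.
\end{equation}

\emph{Step 2: neighboring tubes.}
Let $z,z'\in B_{4R}$ with $|z-z'|\le\delta$. The function
$g=\delta^{d-2}(h_z-h_{z'})$ is harmonic and bounded by one in the
$2\delta$-neighborhood of $[0,z]$. By \eqref{eq:pinned},
$|g|\le C\eta\delta^{-2}$ on at least half of $A$.

Take $J=\lceil4R/\delta\rceil+1\le6R/\delta$ balls of radius $\delta$
whose centers are equally spaced from $0$ to $z$. Consecutive balls
share a ball of radius $\delta/2$. Applying (H1) to each in turn gives
$|g|\le C^{1/(1-\theta)}(C\eta\delta^{-2})^{\theta^J}$ on $B(z,\delta)$.
Our choice of $\delta$ ensures that $\theta^J\ge(\log(1/\eta))^{-1/2}$.
Hence
\begin{equation}\label{eq:agree}
 |h_z-h_{z'}|\le\epsilon:=C\delta^{-d}e^{-\sqrt{\log(1/\eta)}}
 \qquad\text{on }B(z,\delta).
\end{equation}

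\emph{Step 3: gluing.}
Choose finitely many $z_j\in B_{4R}$ and smooth functions $\phi_j\ge0$
supported in $B(z_j,\delta/2)$, such that $\sum_j\phi_j=1$ on $B_{3R}$,
the supports have bounded overlap, and
$|\nabla^i\phi_j|\le C\delta^{-i}$ for $i=1,2$. Put
$H=\sum_j\phi_jh_{z_j}\ge0$. Near a point $z\in B_{2R}$,
\[
 H-h_z=\sum_j\phi_j\,(h_{z_j}-h_z),
\]
and only indices with $|z_j-z|\le\delta$ contribute. By
\eqref{eq:agree} and the interior gradient estimate,
\[
 |H(z)-h_z(z)|\le\epsilon,\qquad|\Delta H(z)|\le C\epsilon\delta^{-2}.
\]
The harmonic function in $B_{2R}$ with the boundary values of $H$ is
nonnegative. By the maximum principle it differs from $H$ by at most
$C\epsilon\delta^{-2}$. Harnack's inequality now gives
\[
 h_{x_*}(x_*)\le C_0h_0(0)+C\epsilon\delta^{-2}.
\]
Harnack's inequality in $B_{2\delta}$, together with \eqref{eq:pinned},
gives $h_0(0)\le C_0a+C\eta\delta^{-d}$. Consequently
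\[
 1-\eta<\tfrac12+C\delta^{-d-2}e^{-\sqrt{\log(1/\eta)}}.
\]
This is false for small $\eta$.
\end{proof}

\section{From probability measures to point charges}

On an arbitrary compact set we discretize by random sampling.

\begin{lemma}\label{lem:sample}
For $\rho\in\Prob(K)$, $0<\eta<1$, and $n\ge1$,
\[
 \vartheta_n(K)\le m\{U_\rho>1-\eta\}+C\eta^{-4}n^{-1/(d-1)}.
\]
\end{lemma}

\begin{proof}
Put $r=n^{-1/(d-1)}$. Let $k'$ equal $k$ on $\{r\le|x|\le2/\eta\}$ and
vanish elsewhere. Choose $x_1,\dots,x_n$ independently with law $\rho$,
and let $S=k'*\rho_X$. The balls $B(x_j,r)$ have total volume at most
$Cnr^d=Cr$. Outside them, $u_X\le S+\eta/2$. Moreover,
\[
 \mathbb ES=k'*\rho\le U_\rho,\qquad
 \int\operatorname{Var}S\,dm
 \le\frac{r^{2-d}}n\int k'\,dm\le Cr\eta^{-2}.
\]
By Chebyshev's inequality, some outcome satisfies
$m\{S-\mathbb ES>\eta/2\}\le Cr\eta^{-4}$. For that outcome,
$\Lambda_X$ is covered by this set, the balls, and $\{U_\rho>1-\eta\}$.
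\end{proof}

On the sphere a much more accurate discretization is available. The
following is a special case of a theorem of Dai and Feng
\cite[Theorem~1.1]{DaiFeng}, which extends the work of Bondarenko,
Radchenko, and Viazovska \cite{BRV}.

\begin{proposition}[Dai--Feng]\label{prop:design}
There is $C_1=C_1(d)$ with the following property. Let $w\sigma$ be a
probability measure with $1/2\le w\le3/2$, and let $L\ge1$ and
$n\ge C_1L^{d-1}$ be integers. Then there is $X\in\Sph^n$ such that
every polynomial of degree at most $L$ has the same integral against
$\rho_X$ and $w\sigma$, and $|x_i-x_j|\ge cn^{-1/(d-1)}$ for $i\ne j$.
\end{proposition}

\section{Doubling bounds from a single charge}\label{sec:atom}

The next lemma shows that other positive charges cannot cancel the
low-degree harmonics of a unit atom.

\begin{lemma}\label{lem:atom}
Let $V(y)=\sum_ja_jG(y,z_j)$ be a finite sum with $a_j\ge0$ and
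$|z_j|\le1$. Suppose that $a_1=1$ and $|z_1|=1$. Then, for every
integer $N\ge1$,
\[
 \sum_{\ell=0}^N(\ell+1)\|V_\ell\|\ge cN^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $Q=\sum_{\ell\le N/2}Z_\ell(\cdot,z_1)$. The reproducing property
gives $Q(z_1)=\int Q^2d\sigma=D$, where $D\ge cN^{d-1}$ is the dimension
of the spherical polynomials of degree at most $N/2$. The harmonic
extension $P$ of $Q^2|_{\Sph}$ is a polynomial of degree at most $N$,
and it is nonnegative on the closed unit ball. By \eqref{eq:G},
\[
 D^2=P(z_1)\le\sum_ja_jP(z_j)
 =\sum_{\ell=0}^N\frac{\ell+\lambda}{\lambda}\int Q^2V_\ell\,d\sigma
 \le CD\sum_{\ell=0}^N(\ell+1)\|V_\ell\|.\qedhere
\]
\end{proof}

We apply the lemma to the charges near a point of $\Sigma_X$. The
distant charges affect only the first few degrees appreciably.

\begin{proposition}\label{prop:localarea}
Let $x\in\Sigma_X$, and put
\[
 s=\min_j|x-x_j|\in(0,1],\qquad q=\#\{j:|x-x_j|<2s\},\qquad M=q+ns^d.
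\]
Then
\[
 \Area(\Sigma_X\cap B(x,s/4))\le Cs^{d-1}M^{1/(d-1)}\log(2/s).
\]
\end{proposition}

\begin{proof}
Put $y_j=(x_j-x)/s$, $z_j=y_j/|y_j|^2$, $a_j=|y_j|^{2-d}\le1$, and
$T=ns^{d-2}$. For $|y|<1$,
\[
 W(y):=Tu_X(x+sy)=\sum_jk(y-y_j)=\sum_ja_jG(y,z_j).
\]
Since $u_X(x)=1$, we have $\sum_ja_j=T$. Let $V$ be the sum of the $q$
terms with $|y_j|<2$. It includes a nearest charge, so
Lemma~\ref{lem:atom} applies to it. By \eqref{eq:G},
\[
 (\ell+1)\|V_\ell\|\le Cq(\ell+1)^{d-2},\qquad
 (\ell+1)\|W_\ell-V_\ell\|\le CT2^{-\ell/2}.
\]
Let $\ell_0=\lceil4\log_2(2/s)\rceil$. Use the first bound for
$\ell\le\ell_0$ and the second for $\ell>\ell_0$. Lemma~\ref{lem:atom}
then gives
\[
 cN^{d-1}\le Cq\ell_0^{d-1}+CTs^2
       +\sum_{\ell_0<\ell\le N}(\ell+1)\|W_\ell\|.
\]
Here $q+Ts^2=M\ge1$. Take $N=\lceil C'M^{1/(d-1)}\ell_0\rceil$ with
$C'=C'(d)$ large. The last sum is then at least $Ts^2$.

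Set $h=W/T-1$. By \eqref{eq:coeff} and $N\ge\ell_0$,
\[
 \sup_{B_{1/4}}|h|\ge s^2e^{-CN}\ge e^{-(C+1)N}.
\]
On $B_{1/2}$ we have $|y-y_j|\ge|y_j|/2$, and so $|h|\le2^{d-2}$.
Thus $h(\cdot/2)\in\Dbl(CN)$, and (H2) gives the assertion.
\end{proof}

\section{Charges whose potential oscillates throughout the ball}
\label{sec:osc}

We first construct an oscillating harmonic polynomial and then realize
it by point charges. Its oscillation must be bounded below everywhere,
so that it survives the discretization.

\begin{lemma}\label{lem:poly}
For every large integer $N$ there is a harmonic polynomial $P$, with
homogeneous parts of degrees in $[N/2,3N]$ and with $|P|\le3$ on $\Sph$,
that has the following property. For each $x$ with $0<|x|\le1$ there are
points $x_+$ and $x_-$ such that
\[
 |x_\pm|\le|x|,\qquad|x_\pm-x|\le C/N,\qquad
 \pm P(x_\pm)\ge c|x|^{4N}.
\]
\end{lemma}

\begin{proof}
Let $g_\ell$ be the Gegenbauer polynomial of degree $\ell$ and index
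$\lambda$, normalized by $g_\ell(1)=1$. Then $|g_\ell|\le1$ on $[-1,1]$.
By \cite[Theorem~8.21.13]{Sz}, for $1/\ell\le t\le\pi-1/\ell$,
\begin{equation}\label{eq:darboux}
 g_\ell(\cos t)=\frac{\gamma_\ell}{(\ell\sin t)^\lambda}
 \Bigl[\cos\bigl((\ell+\lambda)t-\tfrac{\lambda\pi}2\bigr)
       +O\Bigl(\frac1{\ell\sin t}\Bigr)\Bigr],
\end{equation}
where $\gamma_\ell$ tends to a positive limit. Put
$F_\ell(v)=\gamma_\ell^{-1}\ell^\lambda(1-v^2)^dg_\ell(v)$. Uniformly on
$[0,\pi]$,
\begin{equation}\label{eq:wave}
 F_\ell(\cos t)=(\sin t)^{2d-\lambda}
 \cos\bigl((\ell+\lambda)t-\tfrac{\lambda\pi}2\bigr)+O(1/\ell).
\end{equation}
Let $P$ be the harmonic extension of $F_N(\xi_1)+F_{2N}(\xi_2)$, where
$\xi=(\xi_1,\dots,\xi_d)\in\Sph$. For large $N$, $|P|\le3$ on $\Sph$.
Multiplication by a coordinate shifts the degree of a spherical
harmonic by $\pm1$. Hence the degrees occurring in $P$ form a set
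$\mathcal L\subset[N/2,3N]$ with at most $8d+2$ elements.

\emph{Step 1: the boundary.}
We claim that, for large $N$, every cap of radius $C/N$ contains a
point where $|P|\ge c$. Otherwise there are $N_j\to\infty$ and caps of
radius $j/N_j$ on which the corresponding polynomials are bounded by
$1/j$. Pass to a subsequence along which the centers converge to some
$\xi\in\Sph$. Use normal coordinates at the centers, magnified by $N_j$.
By \eqref{eq:wave}, a further subsequence converges locally uniformly
on $\R^{d-1}$ to
\[
 \alpha_1\cos(v_1\cdot y+t_1)+\alpha_2\cos(2v_2\cdot y+t_2),
\]
where $|v_i|=1$ and $\alpha_i=(1-\xi_i^2)^{d-\lambda/2}$. This limit
vanishes identically. Its two cosines are eigenfunctions of the
Laplacian with different eigenvalues, so $\alpha_1=\alpha_2=0$. That
contradicts $\xi_1^2+\xi_2^2\le1$.

\emph{Step 2: moving inward.}
Choose $\xi\in\Sph$ within $C/N$ of $x/|x|$ such that $|P(\xi)|\ge c$.
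We use Tur\'an's lemma in the form \cite{Naz}: an exponential sum $f$
with $J$ terms and real exponents of modulus at most $b$ satisfies
\[
 \sup_I|f|\le e^{b|I|}(C|I|/|I'|)^{J-1}\sup_{I'}|f|
\]
for intervals $I'\subset I$. Apply it to $f(t)=P(e^t\xi)$, with
$I'=[\log|x|-1/N,\log|x|]$ and $I=[\log|x|-1/N,0]$. We obtain
$r\in[e^{-1/N}|x|,|x|]$ with
\[
 |P(r\xi)|\ge c|x|^{3N}\bigl(1+N\log(1/|x|)\bigr)^{-8d-1}
 \ge c|x|^{4N}.
\]

\emph{Step 3: the opposite sign.}
For $\ell\in\mathcal L$, choose $t_\ell$ so that
$(\ell+\lambda)t_\ell-\lambda\pi/2$ is a fixed large odd multiple of
$\pi$. Then $t_\ell\le C/N$, and \eqref{eq:darboux} gives
$b_\ell:=-g_\ell(\cos t_\ell)\in[c,1]$. Let $A_\ell$ average a function
on $\Sph$ over geodesic spheres of radius $t_\ell$. By the Funk--Hecke
formula, it multiplies harmonics of degree $j$ by $g_j(\cos t_\ell)$.
So $\prod_{\ell\in\mathcal L}(A_\ell+b_\ell)$ annihilates $P(r\,\cdot)$.
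Expanding the product and evaluating at $\xi$ gives
\[
 \Bigl(\prod_{\ell\in\mathcal L}b_\ell\Bigr)P(r\xi)
 =-\int P(r\zeta)\,d\tau(\zeta).
\]
Here $\tau$ is a positive measure of mass at most $2^{8d+2}$, supported
within $C/N$ of $\xi$. For some $\zeta$ in its support, $P(r\zeta)$ has
the sign opposite to that of $P(r\xi)$ and has modulus at least
$c|P(r\xi)|$. The points $r\xi$ and $r\zeta$, in the appropriate order,
are $x_+$ and $x_-$.
\end{proof}

\begin{proposition}\label{prop:osc}
For every large $n$ there is $X\in\Sph^n$ such that $u_X-1$ takes both
signs in every ball of radius $Cn^{-1/(d-1)}$ contained in $B_1$.
\end{proposition}

\begin{proof}
Put $L=\lfloor(n/C_1)^{1/(d-1)}\rfloor$ and $N=\lfloor L/A\rfloor$.
The constant $A\ge16$ will be fixed at the end, and until then no
constant depends on it. Take $P$ from Lemma~\ref{lem:poly}, and define
\[
 w=1+c_0\sum_\ell\frac{\ell+\lambda}{\lambda N}P_\ell
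 \qquad\text{on }\Sph.
\]
The sum is the integral of $P$ against a kernel of the form
\eqref{eq:local}, with $M=N$ and $\phi(t)=t/\lambda+1/N$ on $[1/2,3]$.
This kernel has bounded norm in $L^1(\sigma)$. So a small $c_0=c_0(d)>0$
gives $1/2\le w\le3/2$. The measure $w\sigma$ has mass one, and
\eqref{eq:G} gives $U_{w\sigma}=1+c_0P/N$ in $B_1$.

Take $X$ from Proposition~\ref{prop:design}, and put $E=u_X-U_{w\sigma}$.
For $\xi\in\Sph$ and $r<1$,
\[
 E(r\xi)=\sum_{\ell>L}\frac{\lambda r^\ell}{\ell+\lambda}
          \int Z_\ell(\xi,\zeta)\,d\rho_X(\zeta).
\]
The corresponding integrals for $L/2\le\ell\le L$ vanish, because $w$
has degree at most $3N<L/2$.

Choose a smooth $\psi$ supported in $[1/2,2]$ such that
$\sum_{i\ge0}\psi(2^{-i}t)=1$ for $t\ge1$. Then $E(r\xi)$ is the sum,
over $M=2^iL$, of the $\rho_X$-integrals of the kernels
\eqref{eq:local} with
\[
 \phi(t)=\psi(t)\frac{\lambda r^{Mt}}{Mt+\lambda},\qquad
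 \|\phi\|_{C^p}\le CM^{-1}r^{M/4}.
\]
The nodes are $c/L$-separated and $n\asymp L^{d-1}$. Summing over
annuli therefore gives, for $M\ge L$,
\[
 \int(1+M|\xi-\zeta|)^{-d}\,d\rho_X(\zeta)\le CL^{1-d}.
\]
It follows that
\[
 |E(r\xi)|\le\frac CL\sum_{i\ge0}2^{i(d-2)}r^{2^iL/4}
 \le\frac CL\,r^{L/4}\le\frac{C}{AN}\,r^{4N}
 \qquad(r\le1-1/L).
\]
If $0<|x|\le1-1/L$, the points $x_\pm$ of Lemma~\ref{lem:poly} satisfy
\[
 \pm\bigl(u_X(x_\pm)-1\bigr)\ge(c_0c-C/A)\,|x|^{4N}/N.
\]
Fix $A=A(d)$ so large that the right side is positive. Since
$|x_\pm-x|\le C/N$ and $N\asymp n^{1/(d-1)}$, the proposition follows.
\end{proof}

\section{Proof of the capacity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
\emph{The upper bound.}
By \eqref{eq:weak}, we may assume that $\varepsilon$ is small. Put
$\kappa=\capa(K)$. If $\kappa\ge2$, apply Lemma~\ref{lem:sample} to the
equilibrium measure with $\eta=1/2$. This gives
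$\vartheta_n(K)\le C\varepsilon^{1/(d-1)}$, which suffices.

If $\kappa<2$, put $t=\varepsilon^{1/(8d)}\ge\varepsilon$. Apply
Proposition~\ref{prop:tube} to $\kappa^{-1/(d-2)}K$ with $\eta=2t$, and
scale back. We obtain $\rho\in\Prob(K)$ such that
\[
 U_\rho\le(1-2t)/\kappa\le1-t
\]
outside a set of volume $C(\log\log(1/\varepsilon))^{1-d}$.
Lemma~\ref{lem:sample} with $\eta=t$ adds at most
$C\varepsilon^{1/(2d)}$. This proves \eqref{eq:main}. In particular,
$\vartheta(K)=0$ when $\capa(K)\ge1$.

\emph{Capacity less than one.}
Choose $s>0$ such that the closed $s$-neighborhood of $K$ has capacity
$\kappa<1$. Convolve its equilibrium measure with the uniform
probability measure on $B_s$. The result has a bounded density $f$, and
its potential equals $1/\kappa$ on $K$. For every $X\in K^n$,
\eqref{eq:weak} gives
\[
 \frac1\kappa-1=\int(u_X-1)f\,dm\le C\|f\|_\infty\,m(\Lambda_X)^{2/d}.
\]
Hence $\vartheta(K)>0$.

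\emph{Assertion} (b).
Let $K=\overline{B_R}$ with $R^{d-2}=1-\varepsilon$, and let $X\in K^n$.
For $|y|<1$,
\[
 u_X(Ry)-1\ge h(y):=\frac1{n(1-\varepsilon)}\sum_jG(y,x_j/R)-1.
\]
The function $h$ is harmonic, $h(0)\ge\varepsilon$, and $|h|\le C$ on
$B_{1/2}$. Apply Lemma~\ref{lem:positive}(b) to $h(\cdot/2)/C$.

\emph{Assertion} (a).
We choose two spheres between which $n$ charges cannot be divided in
the equilibrium proportion. Let $S_i=\partial B(p_i,r_i)$, where
$r_1=1$, $1\le r_2\le2$, and $D=|p_1-p_2|$ is a large constant. Put
$K=S_1\cup S_2$ and $Q=\overline{B(p_1,1/4)}\cup\overline{B(p_2,1/4)}$.

On $S_i$, a unit charge at an exterior point $y$ has the same potential
as the charge $(r_i/|y-p_i|)^{d-2}$ at the inverse point of $y$. Start
with the charge $r_i^{d-2}$ at $p_i$. Cancel its potential on the other
sphere by an image charge, cancel the potential of that charge on
$S_i$, and continue. For large $D$ the series converges geometrically,
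uniformly in $r_2$. Its sum is a signed measure $\alpha_i$ on $Q$ whose
potential is one on $S_i$ and zero on the other sphere. In total
variation,
\begin{equation}\label{eq:images}
 \|\alpha_i-r_i^{d-2}\delta_{p_i}\|\le C/D.
\end{equation}

Let $\kappa_i=\alpha_i(Q)$, $\alpha=\alpha_1+\alpha_2$, and
$\kappa=\kappa_1+\kappa_2$. The equilibrium potential of $K$ equals
$1/\capa(K)$ on $Q$. Integrating it against $\alpha$ shows that
$\kappa=\capa(K)$. The ratio $\kappa_1/\kappa$ is continuous in $r_2$,
and it is nonconstant by \eqref{eq:images}. Fix $r_2$ so that this
ratio is a quadratic irrational, and let $K_0=\kappa^{-1/(d-2)}K$. By
scaling, it suffices to bound $m\{h>0\}$ from below, where $X\in K^n$
and $h=u_X-1/\kappa$.

Suppose that $n_i$ of the charges lie on $S_i$. Then
$\int h\,d\alpha_i=n_i/n-\kappa_i/\kappa$. Therefore
\begin{equation}\label{eq:split}
 \int h\,d\alpha=0,\qquad\Bigl|\int h\,d\alpha_1\Bigr|\ge cn^{-2}.
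\end{equation}
Let $b$ be the maximum of $\max\{h,0\}$ on the two balls
$\overline{B(p_i,1/2)}$. On these balls $g=b-h$ is nonnegative and
harmonic. By Harnack's inequality, $g\le C(g(p_1)+g(p_2))$ on $Q$, with
$C$ independent of $D$. For large $D$, \eqref{eq:images} and
\eqref{eq:split} give
\[
 b\kappa=\int g\,d\alpha\ge\tfrac12\bigl(g(p_1)+g(p_2)\bigr).
\]
Thus $|h|\le Cb$ on $Q$, and \eqref{eq:split} forces $b\ge cn^{-2}$.
Also $|h|\le C$ on both balls $B(p_i,2/3)$. Apply
Lemma~\ref{lem:positive}(b) in a ball where the value $b$ is attained.
It gives $m\{h>0\}\ge c(\log\log n)^{1-d}$.
\end{proof}

\section{Completion of the volume, inradius, and area problems}

In the constructions below we may assume that $n$ is large. For bounded
$n$, put all charges at one point.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
\emph{Lower bounds.}
Let $R=\max_j|x_j|\le1$. If $R\le1/2$, then $B_{1/2}\subset\Lambda_X$.
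Otherwise put $V(y)=\sum_jG(y,x_j/R)$ and $h=V/n-1$. Then $h(0)=0$,
$|h|\le C$ on $B_{1/2}$, and
\[
 u_X(Ry)-1\ge h(y)\qquad(|y|<1).
\]
The constant term of $V$ is $n$. Lemma~\ref{lem:atom}, with
$N=\lceil C'n^{1/(d-1)}\rceil$ and $C'$ large, gives
$\sum_{\ell=1}^N(\ell+1)\|h_\ell\|\ge1$. By \eqref{eq:coeff},
$h(\cdot/2)\in\Dbl(CN)$. Now (H4) gives the lower bound for the volume,
and Lemma~\ref{lem:positive}(a) gives the lower bound for the inradius.

\emph{Upper bound for the volume.}
Put $L=\lfloor(n/C_1)^{1/(d-1)}\rfloor$ and $\eta=\exp(-L^{1/4})$.
Proposition~\ref{prop:tube} gives $\rho\in\Prob(\Sph)$ with
$m\{U_\rho>1-\eta\}\le C(\log n)^{1-d}$. Let $t=cL^{1-d}<1$, with $c$
so small that
\[
 w=1+t\sum_{\ell=1}^L\int Z_\ell(\cdot,\zeta)\,d\rho(\zeta)
\]
lies between $1/2$ and $3/2$. Take $X$ from
Proposition~\ref{prop:design}. Then $\rho_X$ and
$\rho'=(1-t)\sigma+t\rho$ agree on polynomials of degree at most $L$.

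The potential $U$ of any measure on $\Sph$ satisfies
\begin{equation}\label{eq:kelvin}
 U(x)=|x|^{2-d}U(x/|x|^2).
\end{equation}
Hence, whenever $\bigl|\log|x|\bigr|\ge L^{-1/2}$, the expansion
\eqref{eq:G} gives
\[
 |u_X(x)-U_{\rho'}(x)|\le C\sum_{\ell>L}\ell^{d-3}e^{-\ell/\sqrt L}
 \le Ce^{-\sqrt L/2}<t\eta.
\]
Since $U_\sigma\le1$, we have $U_{\rho'}\le1-t\eta$ wherever
$U_\rho\le1-\eta$. So $\Lambda_X$ is covered by $\{U_\rho>1-\eta\}$ and
a shell of volume $CL^{-1/2}$. This gives
$m(\Lambda_X)\le C(\log n)^{1-d}$.

\emph{Upper bound for the inradius.}
Take $X$ from Proposition~\ref{prop:osc}. Then $\Lambda_X\cap B_1$ has
inradius at most $Cn^{-1/(d-1)}$. We have $\Lambda_X\subset B_2$, and by
\eqref{eq:kelvin} inversion maps $\Lambda_X\setminus\overline{B_1}$ into
$\Lambda_X\cap B_1$. It reduces the radii of balls there by a factor of
at most four. Finally, every ball of radius $r\le1$ contains a ball of
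radius $r/2$ that misses $\Sph$. Thus
$\inr(\Lambda_X)\le Cn^{-1/(d-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
For the lower bound, take $X$ and the radius $r=Cn^{-1/(d-1)}$ from
Proposition~\ref{prop:osc}. The unit ball contains $cr^{-d}$ disjoint
balls of radius $2r$. Each has a point of $\Sigma_X$ within distance $r$
of its center. By (H3), $\Area(\Sigma_X)\ge cr^{-d}r^{d-1}\ge cn^{1/(d-1)}$.

For the upper bound, let $X$ be arbitrary. Write $s(x)$, $q(x)$, and
$M(x)$ for the quantities in Proposition~\ref{prop:localarea}. The sets
\[
 \Sigma^t=\{x\in\Sigma_X:t/2<s(x)\le t\},\qquad t=1,\tfrac12,\tfrac14,\dots,
\]
partition $\Sigma_X$. Let $E$ be a maximal $t/8$-separated subset of
$\Sigma^t$. The balls $B(x,s(x)/4)$, $x\in E$, cover $\Sigma^t$.

The balls $B(x,t/16)$ are disjoint. On each of them $u_X>2^{2-d}$,
because the distance to every charge is less than twice its value at
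the center. By \eqref{eq:weak}, $\#E\le Ct^{-d}$. Each charge is within
distance $2t$ of at most $C$ points of $E$. Consequently
\[
 \sum_{x\in E}M(x)\le Cn+nt^d\,\#E\le Cn.
\]
Proposition~\ref{prop:localarea} and H\"older's inequality give
\begin{align*}
 \Area(\Sigma^t)
 &\le Ct^{d-1}\log(2/t)\;n^{1/(d-1)}\,t^{-d(d-2)/(d-1)}\\
 &=Cn^{1/(d-1)}\,t^{1/(d-1)}\log(2/t).
\end{align*}
The sum over $t$ is at most $Cn^{1/(d-1)}$.
\end{proof}

\section{Further remarks}

The ball and the pair of spheres both have capacity one, yet their
rates differ by a logarithm. The reason lies in the discretization.
Proposition~\ref{prop:tube} provides a margin that is doubly
exponentially small in the reciprocal width of the tube. On one sphere,
cubature has an error that is exponentially small in a power of $n$.
On two spheres, rounding the number of charges on each already causes
an error of at least $cn^{-2}$.

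Positivity enters the area estimate through Lemma~\ref{lem:atom}. For
comparison, place alternating charges $\pm1$ at the vertices of a
regular $n$-gon, with $n$ even. Their potential vanishes on $n/2$
hyperplanes through the center, so one of its level sets has area at
least $cn$ in a unit ball.

We have not determined the asymptotic constants or the extremal
configurations in Theorems~\ref{thm:ball} and~\ref{thm:area}. We also do
not know whether the upper bound in Theorem~\ref{thm:area} holds for $n$
positive charges of arbitrary sizes and total mass one.

\end{document}
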